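# A short proof of the Baues–Blanc theorems on higher order resolutions and the Adams spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Blanc proved that higher order resolutions exist in every Σ-algebra of left cubical balls, and that a resolution of order $n$ computes the Adams spectral sequence through $E_{n+2}$. We give a short proof of both theorems. The first follows by moving one explicit family of balls across a cube. This also shows that a resolution of a spectrum extends to infinite order. The data defining the higher differentials are then represented by iterated mapping cones, and these cones give an Adams tower. The second theorem follows without strictification.

## 1. Introduction

### Previous work

Maunder [M] showed that Adams differentials are determined by higher order cohomology operations. Baues and Jibladze [BJ] described the $E_3$-term as a secondary derived functor. Baues and Blanc [BB] extended this to all orders, in the two theorems stated as A and B in §2.

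Their proof of A rests on a combinatorial "Hauptlemma" [BB, 13.11]. Their proof of B occupies [BB, §16]. By induction on both order and length, it replaces a higher order resolution by one that is strict, fibrant and exact in a range. It then uses [BJ] to identify the result with an Adams tower. To my knowledge, these are the only proofs of the two statements for general $n$.

Several other results are closely related.

- Baues and Frankland [BF] give a more algebraic treatment of $n=2$, building on [BB].
- Christensen and Frankland [CF] express Adams differentials by Toda brackets in a triangulated category. They suggest, without proof, that translating nullhomotopies into extensions over cofibres should relate their formula to that of [BB].
- Kharoof [K] compares cubical Toda brackets with brackets defined by cofibres.
- Ariotta [Ar] proves that coherent complexes in a stable ∞-category with sequential limits are equivalent to complete filtered objects.

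None of these results is used below.

### What is new

The contribution is a simpler proof of the known theorems.

For A, I keep two ideas of [BB]: correcting the top cubes by exactness, and crossing the facets of a cube by the complement rule. The Hauptlemma builds two lists of cubes inductively and matches them in the middle. Here one family of balls, given by a formula, replaces those lists. The hypotheses of the complement rule can be read off from the formula (Lemma 1).

For B, the argument is different. I extend the given resolution to infinite order and observe that its defining systems form a representable functor. One computation with the representing objects (Lemma 4) gives both the Adams tower and the formula for its differentials. This removes the strictification theorem, its auxiliary lemmas and the appeal to [BJ]. It also proves that a class survives exactly when it has a defining system, which is asserted in [BB, 15.8] and checked separately there only for $d_3$.

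The representing objects are the filtration stages of the realization of Cohen, Jones and Segal [CJS]; see also [Co]. Their use follows the suggestion in [CF]. They are constructed here from scratch.

The background needed is elementary homotopy theory, exact couples, the comparison theorem for resolutions, and the fact that mapping cone sequences triangulate the homotopy category of a stable model category [H, Chapters 6–7].

## 2. Definitions and statements

### 2.1 Cubes

Let $I=[0,1]$. The *corner* $T^m\subset I^{m+1}$ is the set of points with some coordinate equal to $0$. It is an $m$-ball made of $m+1$ cubes.

Call a ball $N$ a *hemisphere* of a ball $P$ if $(P,N)\cong(N\times I,N\times 0)$. The corner is a hemisphere of the cube. Indeed, projection along the diagonal identifies both it and the opposite corner with one convex body, so they divide the boundary sphere into two standard halves.

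Let $\mathbf C$ be enriched in pointed spaces. A *left $k$-cube* $A\to A'$ is a map $I^k\to\mathbf C(A,A')$ that takes the value zero whenever some coordinate is $1$. Its *faces* are obtained by setting one coordinate equal to $0$. Cubes compose by $(fg)(u,v)=f(u)g(v)$.

Write $\mathrm{Nul}_m\mathbf C$ for the left cubes of dimension at most $m$, with those of dimension $m$ taken up to homotopy relative to the boundary.

### 2.2 Algebras of left cubical balls

These algebras axiomatize the sequence $\mathrm{Nul}_1\mathbf C,\dots,\mathrm{Nul}_n\mathbf C$ [BB, 11.1, 14.1]. I list only the structure that is used.

There is a category $\mathbf A=\mathbf T(0)$ with zero maps, whose morphism sets are written $[-,-]$. For $1\le m\le n$ there is a graded category $\mathbf T(m)$ with the same objects. Its morphisms are called cubes. They have dimensions $0,\dots,m$, and faces satisfying the usual identities. A composite $fg$ is defined when $\dim f+\dim g\le m$. Its faces are the cubes $(\partial f)g$ followed by the cubes $f(\partial g)$.

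A full functor $q$ maps the $(m-1)$-skeleton of $\mathbf T(m)$ onto $\mathbf T(m-1)$. It respects faces, and is the identity on objects and in dimensions below $m-1$.

A *left cubical $m$-ball* is a ball made of copies of $I^m$, glued along their $0$-faces around a common interior vertex $0$. Its boundary is the union of their $1$-faces. A *labelling* assigns to each copy an $m$-cube $A\to A'$ of $\mathbf T(m)$, compatibly on common faces. A labelling of $T^m$ is called a *shell*.

Each labelled ball has an *obstruction* $\mathcal O\in D_m(A,A')$, where $D_m:\mathbf A^{\rm op}\times\mathbf A\to\mathbf{Ab}$ is a bifunctor. As in [BB], the numbering of cells is immaterial and orientations affect only signs. The following rules hold.

- **Filling.** A shell of $(m-1)$-cubes in $\mathbf T(m)$ is the list of faces of an $m$-cube if and only if its image under $q$ has zero obstruction. For $m=1$, this means that its image in $\mathbf A$ is zero.
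- **Action.** The group $D_m(A,A')$ acts on the $m$-cubes $A\to A'$ without changing their faces. Adding $\alpha$ to one label changes the obstruction by $\pm\alpha$.
- **Naturality.** Obstructions and the action commute with composition with $0$-cubes, on either side.
- **Triviality.** If $\dim f,\dim g\le m$ and $\dim f+\dim g=m+1$, then the shell formed by the $(\partial f)g$ and the $f(\partial g)$ has zero obstruction.
- **Complement.** Let $P,Q,R$ be $m$-balls, any two of which meet exactly in the same hemisphere $N$. Suppose $P\cup Q$ and $P\cup R$ are labelled left cubical balls, with the same labels on $P$. If $\mathcal O(P\cup R)=0$, then $\mathcal O(P\cup Q)=\pm\mathcal O(Q\cup R)$.

Filling is the "boundary property" of [BB], read with prescribed faces. This is the form proved for spaces in [BB, 10.5] and used in the proof of [BB, 14.5].

In a *Σ-algebra of left cubical balls*, $\mathbf A$ is additive, with an additive endofunctor $\Sigma$ and a full subcategory $\mathbf a$ such that $\Sigma\mathbf a\subset\mathbf a$. Moreover $D_m(G,-)=[\Sigma^mG,-]$ for $G\in\mathbf a$.

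An *$\mathbf a$-resolution* of $X$ is a complex
$$\cdots\to A_1\xrightarrow{\delta_1}A_0\xrightarrow{\delta_0}A_{-1}=X\to0$$
with $A_i\in\mathbf a$ for $i\ge0$, such that $[G,A_\bullet]$ is exact for every $G\in\mathbf a$. The dual notions are Ω-algebras and coresolutions.

### 2.3 Higher order resolutions

A *pre-complex of order $m$* on $A_\bullet$ is a family of cubes of $\mathbf T(m)$,
$$x_{ji}:A_i\to A_j,\qquad \dim x_{ji}=i-j-1,\qquad 0<i-j\le m+1 .$$
Name the coordinates of $x_{ji}$ by the integers strictly between $j$ and $i$, and write $\partial_t$ for the face named $t$. We require that $x_{i-1,i}$ lift $\delta_i$ and that
$$\partial_t x_{ji}=x_{jt}\,x_{ti}\qquad(j<t<i).\tag{1}$$

For $j=i-m-2\ge-1$, the cubes $x_{jt}x_{ti}$ form a shell, since those with indices $s<t$ share the face $x_{js}x_{st}x_{ti}$. Call its obstruction
$$\omega_i\in D_m(A_i,A_{i-m-2}).$$
The pre-complex is a *complex of order $m$* if every $\omega_i$ vanishes. The complex of order $0$ is $A_\bullet$ itself. A complex of order $n$ on an $\mathbf a$-resolution is an *$n$-th order resolution*.

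This is [BB, 11.4], with $x_{ji}=K(i,I_{i-j-1})$ and $I_0=\emptyset$. Every word in the indexing category of [BB] splits uniquely, at its letters $\star$, into these generators. The "inclusion property" then amounts to (1).

**Theorem A** ([BB, 14.5, 14.6]). *In a Σ-algebra of left cubical balls, every $\mathbf a$-resolution carries an $n$-th order resolution. The dual holds for coresolutions in Ω-algebras.*

### 2.4 Higher Ext groups

Let $\mathbf M$ be a stable topological model category, such as a category of spectra. Let $\mathbf C$ be its subcategory of fibrant and cofibrant objects. Then $\mathbf A=\pi_0\mathbf C$ is equivalent to its homotopy category. Let $\mathbf a$ be any class closed under $\Sigma$.

Simplicial model categories are also allowed, with $\Delta^1$ in place of $I$. Their mapping spaces between objects of $\mathbf C$ are Kan complexes, so extension and homotopy problems can be decided after geometric realization. This covers the setting of [BB, 7.3 and §16].

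Fix an $n$-th order resolution $x$ of $X$ in $\mathrm{Nul}_n\mathbf C$ and an object $Y$ of $\mathbf C$. Let $\beta\in[A_r,Y]$, with $r\ge0$, and let $1\le m\le n$. A *defining system of length $m$* for $\beta$ is a family of left $(i-r)$-cubes $y_i:A_i\to Y$, for $r\le i\le r+m$. The coordinates of $y_i$ are named $r,\dots,i-1$. We require that $y_r$ represent $\beta$ and that
$$\partial_ty_i=y_t\,x_{ti}\quad\text{for each coordinate }t\text{ of }y_i.\tag{2}$$
The cubes $y_tx_{t,r+m+1}$ form a shell, with obstruction
$$\omega(y)\in[\Sigma^mA_{r+m+1},Y].$$
A defining system is the pre-complex $\hat L$ of [BB, 15.8], which has $Y$ in position $r-1$, with representatives chosen for its top cubes.

Baues and Blanc start from $E_2^{r,s}=H^r[\Sigma^sA_\bullet,Y]$. On $E^{r,0}_{m+1}$ they define the differential by $\{\beta\}\mapsto\{\omega(y)\}$. For other $s$ they replace $X$ and $A_\bullet$ by $\Sigma^sX$ and $\Sigma^sA_\bullet$. The successive homology groups are the *higher Ext groups*. That this recipe is well defined is part of the theorem.

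**Theorem B** ([BB, 15.9, 15.11]). *In the Adams spectral sequence relative to $\mathbf a$, recalled in §4.1, the following hold for $1\le m\le n$.*

1. *The element $\beta$ survives to $E_{m+1}$ if and only if it has a defining system of length $m$.*
2. *For every such system, $\omega(y)$ represents $\pm d_{m+1}\{\beta\}$. The sign depends only on $r$ and $m$.*

*Consequently the higher Ext groups $E_2,\dots,E_{n+2}$ are well defined and are the pages of this spectral sequence. They are independent of the resolution and invariant under weak equivalences of algebras. The dual statements hold. For Eilenberg–Mac Lane spectra they give the classical mod $p$ Adams spectral sequence.*

## 3. Proof of Theorem A

**Lemma 1.** *In a pre-complex of order $m\ge1$, whenever $\omega_i$ and $\omega_{i-1}$ are defined,*
$$(\delta_{i-m-2})_*\,\omega_i=\pm\,\delta_i^*\,\omega_{i-1}.$$

*Proof.* Put $j=i-m-3$ and give $I^{m+2}$ coordinates $u_t$, for $j<t<i$. For $s<t$, label the $m$-face $\{u_s=u_t=0\}$ by $x_{js}x_{st}x_{ti}$. By (1), these labels agree on common faces. For $j<k<i-1$ put
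$$B_k=\{u: u_s=u_t=0\text{ for some }s\le k<t\}=T^{k-j-1}\times T^{i-k-2}.$$
As a product of two corners, $B_k$ is a left cubical $m$-ball.

The first ball $B_{j+1}$ is the shell of $\omega_i$, composed on the left with $x_{j,j+1}$. The last ball $B_{i-2}$ is the shell of $\omega_{i-1}$, composed on the right with $x_{i-1,i}$. By Naturality, it suffices to show that $\mathcal O(B_{k-1})=\pm\mathcal O(B_k)$ for $j+1<k<i-1$.

Write $I^{m+2}=U\times I\times V$, where the middle coordinate is $u_k$. Let $U_0$ and $V_0$ be the corners of the cubes $U$ and $V$, and set
$$P=U_0\times0\times V,\qquad Q=U_0\times I\times V_0,\qquad R=U\times0\times V_0 .$$
Any two of these meet in the ball $N=U_0\times0\times V_0$. It is a hemisphere of each, because $V_0$, $0$ and $U_0$ are hemispheres of $V$, $I$ and $U$. Also
$$P\cup Q=B_{k-1},\qquad Q\cup R=B_k .$$

Finally, $P\cup R$ is the corner of the facet $u_k=0$. Its labels are the cubes $(\partial_sx_{jk})x_{ki}$ and $x_{jk}(\partial_tx_{ki})$. The dimensions of $x_{jk}$ and $x_{ki}$ are positive and sum to $m+1$, so $\mathcal O(P\cup R)=0$ by Triviality. The Complement rule finishes the proof. ∎

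**Lemma 2.** *Let $A_\bullet$ be an $\mathbf a$-resolution and let $1\le m\le n$. Every complex of order $m-1$ on $A_\bullet$ lifts along $q$ to a complex of order $m$.*

*Proof.* Lift the $(m-1)$-cubes along $q$. They still satisfy (1), since $q$ is the identity in lower dimensions. Filling supplies $m$-cubes satisfying (1), so we have a pre-complex of order $m$.

We make $\omega_i$ vanish by induction on $i\ge m+1$. Put $j=i-m-2$, so that $\omega_i\in[\Sigma^mA_i,A_j]$. This element is a cycle in the exact complex $[\Sigma^mA_i,A_\bullet]$. For $j=-1$ that is automatic, and otherwise it follows from Lemma 1 and $\omega_{i-1}=0$. Hence $\omega_i=(\delta_{j+1})_*\alpha$ for some $\alpha\in D_m(A_i,A_{j+1})$.

Replace the $m$-cube $x_{j+1,i}$ by $x_{j+1,i}\pm\alpha$. This preserves (1) and all earlier obstructions. In the shell of $\omega_i$ it changes only the label $x_{j,j+1}x_{j+1,i}$. By Action and Naturality, the appropriate sign makes $\omega_i$ zero. Each cube is changed at most once, so the induction defines a complex. ∎

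Theorem A follows by applying Lemma 2 for $m=1,\dots,n$.

For a coresolution $A_1\to A_0\to A_{-1}\to\cdots$, treat the $\omega_i$ in decreasing order of $i$. Lemma 1 and exactness give $\omega_i=\delta_i^*\alpha$, and one corrects $x_{j,i-1}$ instead. ∎

## 4. Proof of Theorem B

We work in the setting of §2.4.

### 4.1 Adams towers

This subsection is classical [A, Ch]. The proof is included because $\mathbf a$ need not be closed under desuspension.

A *tower* on $A_\bullet$ is a sequence of distinguished triangles
$$\Sigma^rA_r\xrightarrow{p_r}X_r\longrightarrow X_{r+1}\xrightarrow{c_r}\Sigma^{r+1}A_r\qquad(r\ge0)\tag{3}$$
with $X_0=X$, $p_0=\delta_0$ and $c_rp_{r+1}=\Sigma^{r+1}\delta_{r+1}$.

Mapping into the shifts of $Y$ gives an exact couple, with $E_1^{r,s}=[\Sigma^sA_r,Y]$ and $d_1=\delta^*$. The usual description of its spectral sequence reads as follows.

> $(*)$ An element $\beta\in[A_r,Y]$ survives to $E_{m+1}$ if and only if $(\Sigma^{r+1}\beta)c_r$ extends to a morphism $g:X_{r+m+1}\to\Sigma^{r+1}Y$. For any such $g$, the composite $g\,p_{r+m+1}$, desuspended $r+1$ times, represents $d_{m+1}\{\beta\}\in E_{m+1}^{r+m+1,m}$.

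**Lemma 3.** *Every tower on an $\mathbf a$-resolution is an Adams tower: $[\Sigma^rG,p_r]$ is onto for all $r$ and all $G\in\mathbf a$. From $E_2$ on, its spectral sequence is independent of the tower and of the resolution of $X$.*

*Proof.* Surjectivity holds for $r=0$. Assume it for $r$. Applied to $\Sigma G$, it shows that $(c_r)_*$ is injective on $[\Sigma^{r+1}G,X_{r+1}]$. Let $z$ be in this group. The map $\Sigma^{r+1}\delta_r$ factors through $\Sigma p_r$, so it kills $c_rz$. By exactness,
$$c_rz=(\Sigma^{r+1}\delta_{r+1})w=c_rp_{r+1}w$$
for some $w$. Hence $z=p_{r+1}w$.

Now take a second tower, on a resolution $A'_\bullet$ of $X$, and start with $f_0=1_X$. Given $f_r:X_r\to X'_r$, surjectivity provides $g_r:A_r\to A_r'$ with $f_rp_r=p'_r\Sigma^rg_r$. Complete this square to a map of triangles to obtain $f_{r+1}$.

The $g_r$ form a chain map over $X$. By the comparison theorem it is a chain homotopy equivalence, unique up to homotopy. So the resulting map of exact couples induces the canonical isomorphism on $E_2$, and hence isomorphisms on all later pages. ∎

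This is the *Adams spectral sequence relative to $\mathbf a$*.

### 4.2 Extension to infinite order

Base $I$ at $1$ and put $J^k=I^{\wedge k}$, with $J^0=S^0$. Let $\partial J^k$ be the union of the $0$-faces. For $k\ge1$, the space $J^k$ is contractible, $\partial J^k\cong S^{k-1}$, and $J^k/\partial J^k=S^k$. A left $k$-cube $A\to A'$ is the same as a map $J^k\wedge A\to A'$.

The rules of §2.2 hold in $\mathrm{Nul}_m\mathbf C$ for every $m$. Here $D_m(A,A')=\pi_m\mathbf C(A,A')=[\Sigma^mA,A']$, and the obstruction of a labelled ball $B$ is the class of the resulting map on the sphere $B/\partial B$.

Filling says that a map on $\partial J^m$ extends over $J^m$ exactly when it is null. The action pinches off a sphere inside a cell, which gives Action and Naturality. In Triviality, the cube $fg$ is a filler. In Complement, identify $P$ with $R$ by a homeomorphism fixing $N$. The hypothesis then says that the maps on them are homotopic relative to the boundary, so one may replace the other.

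We can therefore apply Lemma 2 to the given resolution with $m=n+1,n+2,\dots$. Each step chooses representatives for the previous top cubes and leaves all lower cubes alone. We obtain actual cubes $x_{ji}$ for **all** $j<i$. They satisfy (1) and extend the given resolution.

### 4.3 Defining systems are representable

Let $-1\le a\le b$ and let $W$ be any object of $\mathbf M$. A *system on $[a,b]$ with values in $W$* is a family of maps
$$y_i:J^{i-a}\wedge A_i\to W\qquad(a\le i\le b)$$
satisfying (2), where the coordinates of $y_i$ are named $a,\dots,i-1$.

By (1) and (2), the cubes $y_tx_{t,b+1}$ glue to a map
$$\omega(y):\partial J^{b+1-a}\wedge A_{b+1}\to W.$$
For a defining system, the class of this map is the obstruction of §2.4. Extending $y$ to $[a,b+1]$ is the same as extending $\omega(y)$ over $J^{b+1-a}\wedge A_{b+1}$.

It follows by induction on $b$ that there is a universal system on $[a,b]$, with values in an object $F_{a,b}$. Start with $F_{a,a}=A_a$. If $\varphi_{a,b}$ is the map $\omega$ of the universal system on $[a,b]$, put
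$$F_{a,b+1}=F_{a,b}\cup_{\varphi_{a,b}}\big(J^{b+1-a}\wedge A_{b+1}\big).$$
This is a mapping cone of $\varphi_{a,b}$. All these objects are cofibrant, and the maps $F_{a,b}\to F_{a,b+1}$ are cofibrations. Systems $y$ correspond to maps $\bar y:F_{a,b}\to W$, and
$$\omega(y)=\bar y\,\varphi_{a,b}.\tag{4}$$

Now put
$$X_r=F_{-1,r-1},\qquad p_r=\varphi_{-1,r-1}.$$
Then $X_0=X$ and $p_0=\delta_0$. The mapping cones give triangles (3), in which $c_r$ is, up to sign, the collapse onto $X_{r+1}/X_r=S^{r+1}\wedge A_r$.

**Lemma 4.** *For $0\le r\le b$ there are isomorphisms*
$$X_{b+1}/X_r\cong S^{r+1}\wedge F_{r,b},$$
*compatible with the inclusions as $b$ increases. Under them, $p_{b+1}$ followed by the quotient map is $\pm\Sigma^{r+1}\varphi_{r,b}$ in the homotopy category.*

*Proof.* A map $X_{b+1}/X_r\to W$ is a system $y$ on $[-1,b]$ with $y_{-1}=\dots=y_{r-1}=0$. For $i\ge r$, the equations (2) with $t<r$ say that $y_i$ factors through
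$$(J^{r+1}/\partial J^{r+1})\wedge J^{i-r}\wedge A_i .$$
The remaining equations say that the adjoint maps $y_i':J^{i-r}\wedge A_i\to\Omega^{r+1}W$ form a system on $[r,b]$. So the two objects represent the same functor of $W$, compatibly with restriction in $b$.

For such a $y$, the map $\omega(y)$ is zero on the faces $t<r$. On the other faces it is adjoint to $\omega(y')$. The composite in the statement is therefore $S^{r+1}\wedge\varphi_{r,b}$, preceded by the smash product of $A_{b+1}$ with the collapse
$$\partial J^{b+2}\longrightarrow\partial J^{b+2}\big/\big(\partial J^{r+1}\wedge J^{b+1-r}\big)=S^{r+1}\wedge\partial J^{b+1-r}.$$
The collapsed subcomplex is contractible, so this map of spheres has degree $\pm1$. ∎

Since $\varphi_{r,r}=x_{r,r+1}$, the case $b=r$ gives $c_rp_{r+1}=\pm\Sigma^{r+1}\delta_{r+1}$. Changing the signs of both $p_r$ and $c_r$ keeps (3) distinguished. Doing so where needed, for $r=1,2,\dots$ in turn, we obtain a tower on $A_\bullet$. By Lemma 3, it computes the Adams spectral sequence.

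### 4.4 Proof of statements 1 and 2

Put $b=r+m$. A defining system of length $m$ for $\beta$ is a map $\bar y:F_{r,b}\to Y$ whose restriction to $A_r$ represents $\beta$.

Given one, consider
$$g:X_{b+1}\longrightarrow X_{b+1}/X_r\cong\Sigma^{r+1}F_{r,b}\xrightarrow{\ \Sigma^{r+1}\bar y\ }\Sigma^{r+1}Y .$$
It extends $\pm(\Sigma^{r+1}\beta)c_r$. By Lemma 4 and (4),
$$g\,p_{b+1}=\pm\Sigma^{r+1}(\bar y\,\varphi_{r,b})=\pm\Sigma^{r+1}\omega(y).$$
By $(*)$, the element $\beta$ survives to $E_{m+1}$, and $\omega(y)$ represents $\pm d_{m+1}\{\beta\}$. All signs come from fixed maps of spheres, so they depend only on $r$ and $m$.

Conversely, suppose $\beta$ survives. Then $(\Sigma^{r+1}\beta)c_r$ extends over $X_{b+1}$. The object $X_{b+1}/X_r$ is the homotopy pushout of
$$X_{b+1}\longleftarrow X_{r+1}\longrightarrow X_{r+1}/X_r .$$
So $\Sigma^{r+1}\beta$ extends over $X_{b+1}/X_r\cong\Sigma^{r+1}F_{r,b}$ in the homotopy category. Since $\Sigma$ is an equivalence, $\beta$ extends over $F_{r,b}$. As $F_{r,b}$ is cofibrant and $Y$ is fibrant, the extension is represented by a map of $\mathbf M$. That map is a defining system. ∎

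### 4.5 The remaining statements

**All degrees.** The complex $\Sigma^sA_\bullet$ is a resolution of $\Sigma^sX$ relative to $\Sigma^s\mathbf a$. Suspending (3) $s$ times, and multiplying the middle maps by $(-1)^s$, gives a tower on it. Its spectral sequence is that of $X$, regraded, up to the signs of the differentials. By Lemma 3, statements 1 and 2 for any complex of order $n$ on $\Sigma^sA_\bullet$ therefore compute $\pm d_{m+1}$ on $E_{m+1}^{r,s}$. One may equally keep $x$ and replace $Y$ by $\Sigma^{-s}Y$, which only regrades the exact couple.

**The higher Ext groups.** The two $E_2$-terms agree by definition. Suppose the two $E_{m+1}$-terms agree as subquotients of $E_2$, with $m\le n$. Statement 1 shows that the Baues–Blanc differential is defined on every class. Statement 2 shows that it equals $\pm d_{m+1}$ for all choices. It is therefore well defined, additive and of square zero, and its homology is the Adams $E_{m+2}$-term. By induction this holds through $E_{n+2}$. Independence of the resolution is Lemma 3.

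Here $s$ runs over $\mathbb Z$. If the terms with $s<0$ are instead set to zero, the same induction applies, except that boundaries coming from those terms are not divided out.

**Weak equivalences.** The paper [BB] does not define this term for algebras. I use the standard meaning, as in [BF] for $n=2$: a map preserving all the structure and inducing an equivalence of the triples $(\mathbf A,\mathbf a,\Sigma)$, compatibly with the groups $D_m$.

Such a map carries resolutions, defining systems and obstructions to their counterparts. It therefore commutes with the differentials between any two algebras for which the higher Ext groups are defined. It is an isomorphism on $E_2$, hence on each later term.

**Duality.** The category $\mathbf M^{\rm op}$ satisfies the same hypotheses as $\mathbf M$. Reversing the order of indices and coordinates turns (1) and (2) in $\mathbf C^{\rm op}$ into their duals in $\mathbf C$. So the theorem holds for coresolutions.

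**The classical case.** Let $X$ and $Y$ be finite spectra. Let $\mathbf a$ consist of the products of shifts of $H\mathbb F_p$ that are bounded below and of finite type. An $\mathbf a$-coresolution $X\to A^0\to A^1\to\cdots$ induces a free resolution of $H^*X$ over the Steenrod algebra $\mathcal A$, and the minimal free resolution arises in this way.

The dual tower has the form $X=X_0\leftarrow X_1\leftarrow\cdots$, where $X_{r+1}$ is the fibre of a map $X_r\to\Omega^rA^r$. By Lemma 3, that map is onto in mod $p$ cohomology. This is the definition of a mod $p$ Adams resolution [R, §2.1]. Hence the higher Ext groups are the pages $E_2,\dots,E_{n+2}$ of the classical spectral sequence
$$E_2^{r,s}=\operatorname{Ext}_{\mathcal A}^{r,s}(H^*X,H^*Y)\ \Longrightarrow\ [\Sigma^{s-r}Y,X]^{\wedge}_p .$$
This completes the proof of Theorem B. ∎

*Remark.* The class printed in [BB, 7.4] contains only finite products of the $\Omega^kH\mathbb F_p$ with $k\ge0$. The proof above applies to that class too. To obtain the classical spectral sequence it must be enlarged as we did, since for the printed class $\mathbb S\to H\mathbb F_p\to0$ is already a coresolution of the sphere.
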